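# A short proof for the second largest component of the supercritical 2D Hamming graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Hofstad, Luczak and Spencer proved that, in percolation on the Hamming graph $H(2,n)$ with mean degree $1+\varepsilon$, where $n^{-2/3}(\log n)^{1/3}\ll\varepsilon\ll1$, the second largest component has at most $2^8\varepsilon^{-2}\log(\varepsilon^3n^2)$ vertices with high probability. We give a short, self-contained proof based on one breadth-first search. It removes the logarithm from the hypothesis and replaces $2^8$ by $2+o(1)$. Running the same search a little longer shows that this constant is optimal.

## 1. Introduction

The Hamming graph $H=H(2,n)$ has vertex set $\{1,\dots,n\}^2$. Its $2n$ *lines* are the rows and columns, and two distinct vertices are adjacent when they share a line. Declare each edge *open* independently with probability
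$$p=\frac{1+\varepsilon}{2(n-1)},$$
and let $C_1,C_2$ be the largest and second largest components of the open subgraph. Put
$$\lambda=\varepsilon^3n^2,\qquad L=\varepsilon^{-2}\log\lambda .$$
Logarithms are natural, and *whp* means with probability tending to $1$ as $n\to\infty$.

### Previous results

For $n^{-2/3}(\log n)^{1/3}\ll\varepsilon\ll1$, van der Hofstad and Luczak [3] proved that $|C_1|/(2\varepsilon n^2)\to1$ in probability. They conjectured that $|C_2|/(2L)\to1$, in analogy with the results of Bollobás [1] and Łuczak [8] on the Erdős–Rényi graph.

In the same range, van der Hofstad, Luczak and Spencer [4, Theorem 1.1] proved that
$$|C_2|\le 2^8L\quad\text{whp}.\tag{1}$$
They conjectured that $|C_2|=\Theta(L)$ whenever $n^{-2/3}\ll\varepsilon\ll1$. Their proof excludes components of intermediate size using inhomogeneous branching processes and the FKG inequality. It also imports from [3] a cluster tail estimate, a bound on the number of cluster vertices per line, a concentration estimate, and the law of large numbers for $|C_1|$, which is proved there by sprinkling.

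Nachmias [10] found a component of size at least $c\varepsilon n^2$ without the logarithmic restriction on $\varepsilon$. Van der Hofstad and Nachmias [5] removed that restriction from the law of large numbers, for a much larger class of graphs, but their bound on $|C_2|$ is only $o(\varepsilon n^2)$. General results on regular graphs such as [2] concern fixed $\varepsilon$. I know of no proof of (1) other than that of [4].

### What is new

**Theorem 1.** *Suppose that $\varepsilon\to0$ and $\varepsilon^3n^2\to\infty$. For every fixed $\delta\in(0,1/3)$, whp*
$$|C_2|\le \frac{2}{(1-3\delta)^2}\,\varepsilon^{-2}\log(\varepsilon^3n^2).$$

Taking $\delta=1/6$ gives (1), with $8$ in place of $2^8$ and under a weaker hypothesis. Sections 2 and 3 contain the complete proof. It uses no earlier result on the Hamming graph, no sprinkling, no second moment estimate and no correlation inequality.

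The idea is that after $t$ steps, a breadth-first search has discovered about $t/n$ vertices in *every* line (Lemma 5). So no line is too crowded, and the search stays in one component from time $L$ until almost time $2\varepsilon n^2$. By then every line has lost almost $2\varepsilon n$ vertices, so the undiscovered graph is subcritical by its maximum degree alone. This gives the uniqueness of the giant and the bound on the other components together.

The exploration process goes back to Martin-Löf [9] and Karp [6]. Following it until the remainder is subcritical is the method of Nachmias and Peres [11] for the Erdős–Rényi graph. Arguing deterministically from a typical sequence of edge tests follows Krivelevich and Sudakov [7], and coarser line counts appear in [3]. The new ingredient is the sharp two-sided Lemma 5 and its proof by counting tests.

Section 4, which is not needed for Theorem 1, proves the two conjectures above.

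**Theorem 2.** *Under the same hypotheses, $|C_2|/(2L)\to1$ in probability.*

## 2. Two standard estimates

**Lemma 3.** *Independent trials with success probability $p$ are revealed one at a time. Before each trial we decide, based on the past, whether to count it. Let $Q$ be the number of trials counted so far, and $S$ the number of successes among them. For $0<\eta\le1$ and $a>0$, with probability at least $1-2e^{-\eta a}$,*
$$|S-pQ|\le\eta pQ+a\quad\text{at all times.}$$

*Proof.* Let $u=\pm\eta$. A Bernoulli$(p)$ variable $\xi$ satisfies $\mathbb E e^{u(\xi-p)}\le e^{p(e^u-1-u)}\le e^{p\eta^2}$. Hence $\exp(u(S-pQ)-\eta^2pQ)$ is a nonnegative supermartingale starting at $1$. By the maximal inequality, the probability that it ever exceeds $e^{\eta a}$ is at most $e^{-\eta a}$. ∎

**Lemma 4.** *Let $F$ be a graph with at most $n^2$ vertices and maximum degree $d$, where $pd\le1-\gamma$ and $0<\gamma<1$. For $k>0$, the probability that $p$-percolation on $F$ has a component with at least $k$ vertices is at most*
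$$\frac{n^2}{k}\cdot\frac{\gamma}{e^{\gamma^2k/2}-1}.$$

*Proof.* The size of the component of any vertex is stochastically dominated by the size $Z$ of a Galton–Watson tree with $\mathrm{Bin}(d,p)$ offspring. Let $Z_j$ count its first $j$ generations, with $Z_0=0$, and put $f_j=\mathbb E e^{\gamma^2Z_j/2}$. Then $f_0=1$, and $f_j\le1+\gamma$ implies
$$f_{j+1}=e^{\gamma^2/2}(1-p+pf_j)^d\le e^{\gamma^2/2+(1-\gamma)\gamma}=e^{\gamma-\gamma^2/2}\le1+\gamma .$$
So $\mathbb E[e^{\gamma^2Z/2}-1]\le\gamma$, and $\mathbb P(Z\ge k)\le\gamma/(e^{\gamma^2k/2}-1)$. If some component has size at least $k$, then at least $k$ vertices lie in such components. Apply Markov's inequality to the number of these vertices. ∎

## 3. Proof of Theorem 1

Throughout, $n$ is large. Since $\lambda\to\infty$, we have $\varepsilon n\ge n^{1/3}$ and $L=o(\varepsilon n^2)$.

### The search

We build a list $v_1,v_2,\dots$ of *discovered* vertices, initially empty. Let $b=\lceil\varepsilon^2n\rceil$. Step $t=1,2,\dots$ is as follows, with all choices made according to a fixed order of the vertices.

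1. If the list has only $t-1$ entries, append a *root*: an undiscovered vertex neither of whose lines already contains $b$ roots. If there is none, halt without performing step $t$.
2. For each undiscovered neighbour $w$ of $v_t$, *test* the edge $v_tw$, and append $w$ if the edge is open. We say that this test is *aimed at* each of the two lines through $w$.

No edge is tested twice. After step $t$, let $D_t$ be the set of discovered vertices, $R(t)$ the number of roots, $Q(t)$ the number of tests, and $S(t)$ the number of tests that found an open edge. Then
$$|D_t|=R(t)+S(t)\ge t.$$
Call $t\ge0$ a *break* if $|D_t|=t$. The vertices discovered between consecutive breaks form a component, and those discovered since the latest break lie in one component.

At most $R(t)/b$ rows and $R(t)/b$ columns contain $b$ roots. If $R(t)\le bn/2$, then at least $n^2/4$ vertices avoid all these lines. Therefore
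$$\text{the search can halt after step }t\le3\varepsilon n^2\text{ only if $t$ is a break and }R(t)>\varepsilon^2n^2/2.\tag{2}$$

Define $Q_\ell(t)$ and $S_\ell(t)$ like $Q(t)$ and $S(t)$, counting only tests aimed at the line $\ell$. Let $\mathcal G$ be the event that, for all steps $t$ and all lines $\ell$,
$$|S(t)-pQ(t)|\le\frac{\delta\varepsilon}{2}\,pQ(t)+\frac{\delta\varepsilon L}{3},\tag{3}$$
$$|S_\ell(t)-pQ_\ell(t)|\le\frac{pQ_\ell(t)}{\log n}+\log^3n.\tag{4}$$
By Lemma 3, $\mathcal G$ fails with probability at most $2\lambda^{-\delta^2/6}+4ne^{-\log^2n}=o(1)$.

We now argue deterministically on $\mathcal G$. Times range over $0$ and the steps up to $3\varepsilon n^2$ that are actually performed. All error terms are uniform over these times, over lines, and over outcomes in $\mathcal G$.

### All lines fill at the same rate

**Lemma 5.** *On $\mathcal G$, the number $x_\ell(t)=|D_t\cap\ell|$ satisfies $x_\ell(t)=t/n+o(\varepsilon n)$.*

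*Proof.* We have $0\le x_\ell(t)-S_\ell(t)\le b$ and $b+\log^3n=o(\varepsilon n)$. So (4) gives
$$x_\ell(t)=(1+o(1))\frac{Q_\ell(t)}{2n}+o(\varepsilon n).\tag{5}$$
Let $y_\ell(t)=|\{v_1,\dots,v_t\}\cap\ell|$, which is at most $x_\ell(t)$. A vertex outside $\ell$ has one neighbour in $\ell$, and a vertex of $\ell$ has $n-1$. Hence the number of ordered pairs $(v,w)$ of adjacent vertices with $v\in\{v_1,\dots,v_t\}$ and $w\in\ell$ is
$$t+(n-2)\,y_\ell(t).\tag{6}$$

*Upper bound.* Every test counted by $Q_\ell(t)$ is such a pair, so $Q_\ell(t)\le t+nx_\ell(t)$. Substituting in (5) and rearranging,
$$x_\ell(t)\le t/n+o(\varepsilon n).\tag{7}$$

*Lower bound.* A pair $(v,w)$ counted in (6) can fail to be tested from $v$ only if $w\in D_t$. By (7), there are $O(\varepsilon n)$ choices of $w\in D_t\cap\ell$, and each has $O(\varepsilon n)$ neighbours $v\in D_t$. So $Q_\ell(t)$ differs from (6) by $O(\varepsilon^2n^2)=o(\varepsilon n^2)$, and (5) becomes
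$$\frac tn-x_\ell(t)=\frac12\Big(\frac tn-y_\ell(t)\Big)+o(\varepsilon n).\tag{8}$$
Summing (7) over the rows gives an integer $g\ge0$ with $g=o(\varepsilon n^2)$ such that $|D_s|\le s+g$ at all times $s$. For $t\ge g$ this means $D_{t-g}\subseteq\{v_1,\dots,v_t\}$, so $y_\ell(t)\ge x_\ell(t-g)$.

Let $\Delta=\max_s\,(s/n-x_\ell(s))\ge0$. We have shown that $t/n-y_\ell(t)\le\Delta+g/n$ for $t\ge g$, and this is trivial for $t<g$. Maximising (8) over $t$ gives $\Delta\le\Delta/2+o(\varepsilon n)$. Hence $\Delta=o(\varepsilon n)$. ∎

Step $s$ tests the edges to the undiscovered vertices on the two lines through $v_s$. By Lemma 5 at times $s-1$ and $s$, there are $2(n-s/n)+o(\varepsilon n)$ of them. Since $1/n=o(\varepsilon)$,
$$p\,\big(Q(s)-Q(s-1)\big)=1+\varepsilon-\frac{s}{n^2}+o(\varepsilon).\tag{9}$$
Summing gives $pQ(t)=t\,(1+\varepsilon-t/(2n^2)+o(\varepsilon))$. Together with (3), this yields
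$$\Big|S(t)-t-t\Big(\varepsilon-\frac{t}{2n^2}\Big)\Big|\le\frac{\delta\varepsilon}{3}(2t+L).\tag{10}$$

### The search meets only one large component

Let $T=\lfloor2(1-\delta)\varepsilon n^2\rfloor$, and let $t\le T$ be a break. Then $\varepsilon-t/(2n^2)\ge\delta\varepsilon$, so (10) gives
$$0\le R(t)=t-S(t)\le\frac{\delta\varepsilon}{3}(L-t).\tag{11}$$
Thus $t\le L$ and $R(t)\le\varepsilon L=o(\varepsilon^2n^2)$. By (2), the search performs step $T$. There is no break in $(L,T]$, so *every component meeting $D_T$, except that of $v_T$, has at most $L$ vertices.*

### The rest is subcritical

Let $F=H-D_T$ and $\gamma=(1-3\delta)\varepsilon$. On $\mathcal G$, Lemma 5 shows that the maximum degree $d$ of $F$ is at most $2(n-T/n)+o(\varepsilon n)$. Hence
$$pd\le1+\varepsilon-2(1-\delta)\varepsilon+o(\varepsilon)\le1-\gamma .$$

Now condition only on the first $T$ steps, taking any history for which $pd\le1-\gamma$. No edge of $F$ has been tested, so its edges are still open independently with probability $p$. Apply Lemma 4 with $k=2\gamma^{-2}\log\lambda$. The conditional probability that $F$ has an open component of size at least $k$ is at most
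$$\frac{n^2\gamma^3}{2(\lambda-1)\log\lambda}\le\frac{\lambda}{2(\lambda-1)\log\lambda}=o(1).$$

Every open component of $H$ either meets $D_T$ or is an open component of $F$. So whp all components but one have at most $\max(L,k)=2(1-3\delta)^{-2}L$ vertices. This proves Theorem 1. ∎

## 4. Complement: the constant 2 is optimal

Theorem 1 gives the upper bound in Theorem 2. For the lower bound, fix $\delta\in(0,1/20)$ and continue the same search. Put
$$T_1=\lceil2(1+\delta)\varepsilon n^2\rceil,\qquad T_2=\lfloor2(1+2\delta)\varepsilon n^2\rfloor .$$

**The giant is finished before step $T_1$.** Work on $\mathcal G$. At a break $t\le T_2$, (10) gives
$$R(t)=t-S(t)\le3\delta\varepsilon T_2<\varepsilon^2n^2/2.$$
By (2), the search performs step $T_2$. By (10) again,
$$R(T_1)\ge T_1-S(T_1)\ge\delta\varepsilon(T_1-L)/3,$$
which has order $\varepsilon^2n^2$. On the other hand, (11) gives $R(T)\le\varepsilon L+1=o(\varepsilon^2n^2)$. So a new root is chosen in one of the steps $T+1,\dots,T_1$, and the component of $v_T$ is finished before step $T_1$.

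The size of this component lies between $T-L$ and $T_1$. With Theorem 1, this also recovers the known limit $|C_1|/(2\varepsilon n^2)\to1$.

**A lucky block of tests gives another large component.** Now set
$$m=\Big\lfloor\frac{1-(1+5\delta)\varepsilon}{p}\Big\rfloor,\qquad K=\Big\lfloor\frac{2L}{(1+7\delta)^2}\Big\rfloor,\qquad J=\Big\lfloor\frac{T_2-T_1}{K}\Big\rfloor-1 .$$
Then $J=\Theta(\lambda/\log\lambda)$. On $\mathcal G$, every step up to $T_2$ makes at least $m$ tests, by (9).

Consider the outcomes of the tests made after step $T_1$, continued by independent trials once the search halts. Without any conditioning, they form an i.i.d. Bernoulli$(p)$ sequence. Cut its first $JmK$ terms into $J$ blocks of length $mK$. Call a block *lucky* if, for every integer $j\in[\delta K,K]$, its first $mj$ terms contain more than $j$ successes.

Suppose that $\mathcal G$ holds and some block is lucky. Its first test is made in a step $s$ with $T_1<s\le T_2-K$, and just before that test the list has at least $s$ entries. For $j\le K$, its first $mj$ tests are completed by the end of step $s+j$. Hence $|D_{s+j}|>s+j$ for every integer $j\in[\delta K,K]$. None of these times $s+j$ is a break, so the corresponding vertices $v_{s+j}$ lie in one component. This component is not that of $v_T$, so $|C_2|\ge(1-\delta)K$.

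**Whp some block is lucky.** Let $\nu$ be the law of one block. Let $\mu$ be its law when the success probability is changed to $q=(1+\delta\varepsilon)/m$, and let $A$ be the event that the block is lucky.

Apply Lemma 3 under $\mu$, with $\eta=\delta\varepsilon/4$ and $a=\delta^2\varepsilon K/4$. Here $\eta a\to\infty$. So, with $\mu$-probability $1-o(1)$, for all integers $j\in[\delta K,K]$ the first $mj$ terms contain at least
$$(1-\delta\varepsilon/4)(1+\delta\varepsilon)j-a\ge j+\delta\varepsilon j/2-a>j$$
successes. Thus $\mu(A)\to1$.

Since $mp\to1$ and $m(q-p)=(1+6\delta+o(1))\varepsilon$, Taylor's formula gives the relative entropy
$$
\begin{aligned}
\mathrm{KL}(\mu\|\nu)&=mK\Big(q\log\frac qp+(1-q)\log\frac{1-q}{1-p}\Big)\\
&=(1+o(1))\,mK\,\frac{(q-p)^2}{2p}=(c+o(1))\log\lambda,
\end{aligned}
$$
where $c=(1+6\delta)^2/(1+7\delta)^2<1$. The log-sum inequality, applied to $A$ and its complement, gives
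$$\mathrm{KL}(\mu\|\nu)\ge\mu(A)\log\frac1{\nu(A)}-\log2 .$$
Therefore $\nu(A)\ge\lambda^{-c-o(1)}$, and $J\nu(A)\to\infty$. The blocks are independent, so whp one of them is lucky.

Thus $|C_2|\ge(1-\delta)K$ whp. Since $\delta$ can be taken arbitrarily small, Theorem 2 follows. ∎
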